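# Random Access in Suffixient and BWT-Runs Space: Universality, Equivalence, and Consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing question whether a string of length $n$, whose Burrows-Wheeler Transform has $r$ runs, can be stored in $O(r)$ words so that any symbol is retrieved in polylogarithmic time. The question is also open for the size $\chi$ of the smallest suffixient set. Known structures exceed these bounds by a factor of up to $\log n$. We prove that reducing this factor is equivalent to a general problem about integer linear computations.

First, we show that strings with few runs are universal. A linear computation of width $W$ and depth $K$ on $K$-bit inputs produces up to $\Theta(WK^2)$ bits of intermediate values. We embed it in a binary string with $r\log n=O(WK^{1+\varepsilon}\log^3W)$, from which any value is recovered with $(K\log W)^{O(1)}$ accesses.

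Secondly, we prove a converse that holds even for string attractors. Hence the measures $\gamma$, $s$, $b$, $v$, $\chi$ and $r$ all need the same exponent $\alpha$ in their space overhead $\log^\alpha n$, up to factors polylogarithmic in the measure, and $\alpha$ is also the exponent for storing linear computations. We do not determine $\alpha$. It follows, however, that neither $r$ nor $\chi$ supports polylogarithmic access unless every linear computation can be queried quickly in nearly the space of its description.

## 1. Introduction

A compressed representation of a repetitive string is most useful if it can be queried without decompression, and the most basic query asks for the symbol at a given position. We call a repetitiveness measure $\mu$ *accessible* if this query can be answered in time polylogarithmic in the string length $n$, within $O(\mu)$ words. The sizes of grammars [6] and of the LZ-End parse [7] are accessible; see [1] for a survey.

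The number $r$ of runs in the Burrows-Wheeler Transform (BWT) is a prominent open case, although $O(r)$ words suffice to count and locate patterns [2]. The size $\chi$ of the smallest suffixient set raises the same question, because its index needs a separate mechanism to access the string [3]. Fujimaru, Navarro, Romana and Urbina [4] proved $\chi\le 2r$ and left the accessibility of $\chi$ open, even under a weaker time requirement than ours. Shibata and Bannai [5] showed that $O(\chi)$ words suffice to encode the string.

Logarithmic access time is possible in $O(\gamma\log(n/\gamma))$ words, where $\gamma\le\chi$ is the size of the smallest string attractor [8], and in $O(\delta\log(n/\delta))$ words, where $\delta\le\gamma$ is the substring complexity [9]. For $\delta$, a counting argument shows that the logarithmic factor is necessary [9]. No such argument can work for $\chi$ or $r$, which do suffice to encode the string. Known time lower bounds [10, 11] are at most logarithmic, and the trade-off of Sinha and Weinstein [12] has an additive space term. Duyster and Kociumaka [10] list access in $O(r)$ space as a long-standing open problem.

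In this paper we identify what the logarithmic factor pays for. Consider $W$ integers of $K$ bits that go through $K$ parallel steps of additions and subtractions. The computation is described in $O(WK\log W)$ bits, but the table of its intermediate values takes $O(WK^2)$ bits. We prove that, up to factors polylogarithmic in $\mu$ and $W$ and an arbitrarily small change in $a$, the following are equivalent:

- strings can be accessed in polylogarithmic time within $\mu\log^a n$ words;
- the values of linear computations can be retrieved in $(K\log W)^{O(1)}$ time within $WK^{1+a}$ bits.

Here $\mu$ is any measure between $\gamma$ and $r$. In this sense $r$, the largest of these measures, is as hard as $\gamma$, the smallest. A solution for $r$ would also apply to problems unrelated to strings, such as polynomial evaluation and walk counting.

The equivalence is unconditional, but it does not settle accessibility outright. The lower bound it yields assumes that linear computations cannot be compressed in this way, and we do not prove that assumption. To our knowledge, a cell-probe proof of it would exceed all known lower bounds for explicit static problems in linear space (cf. [24]).

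Several of our tools are classical. The link between BWT runs and interval exchanges appears in Ferenczi and Zamboni [14]. Section 4.2 is a discrete form of Penner's construction by Dehn twists [15], analysed by induction in the manner of Rauzy [16]. Section 4.5 uses connection networks [17, 25] and Bennett's pebbling [18]. Section 5 adapts recompression [19] with length thresholds [9], and counts phrases through attractors as in [20]. What is new is the exact simulation of arbitrary linear computations by strings with few runs, and the resulting equivalence.

## 2. Preliminaries

We write $[i..j]=\{i,\dots,j\}$ and take logarithms in base 2. A string $w[1..n]$, with $n\ge2$, is over an integer alphabet of size $n^{O(1)}$. An *access* returns $w[i]$ given $i$.

### 2.1. Measures of repetitiveness

Let $\$$ be a new symbol, smaller than all others. The BWT of $w\$$ lists the symbols that cyclically precede its suffixes, taken in lexicographic order, and $r(w)$ is its number of equal-letter runs. An *attractor* is a set of positions such that every nonempty substring of $w$ has an occurrence containing one of them. The smallest size of an attractor is $\gamma(w)$.

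We also consider the size $\chi$ of the smallest suffixient set, $s$ of the smallest substring equation system, $b$ of the smallest bidirectional macro scheme, and $v$ of the lexicographic parse. We only need that each of them satisfies
$$\gamma=O(\mu)\quad\text{and}\quad\mu=O(r).\tag{1}$$
This follows from $\gamma\le\chi\le2r$ [3, 4], $\gamma=O(b)$ [8], $b=O(v)$ and $v=O(r)$ [13], and $s\le b\le4s$ [5].

### 2.2. Model of computation

We use the word RAM with the usual arithmetic and bitwise instructions. For strings, words have $\Theta(\log n)$ bits. Space refers to the stored representation; construction time and the scratch memory of a query are not restricted. Our reductions count space in bits, and time only up to polynomials in the word size, so they may change the word size freely. They also hold in the cell-probe model.

## 3. Linear Computations and the Access Exponent

**Definition 1 (Linear computation).** For $W,K\ge2$, a *$(W,K)$-computation* consists of a vector $x_0\in\mathbb Z^W$ with entries of absolute value at most $2^K$, and integer $W\times W$ matrices $A_1,\dots,A_K$ whose rows have $\ell_1$-norm at most 2. Its *values* are the entries of $x_0$ and of the vectors $x_k=A_kx_{k-1}$. A *value query* returns $x_k[i]$ given $k$ and $i$.

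We call the coordinates *wires*. In each step, a wire receives a signed sum of at most two arbitrary wires. Value queries run on words of $\Theta(K\log W)$ bits.

**Definition 2 (Exponent $\alpha$).** Let $\alpha$ be the infimum of the $a\ge0$ for which there is a constant $c$ such that every $(W,K)$-computation can be stored in $O(WK^{1+a}\log^cW)$ bits, with value queries in $O((K\log W)^c)$ time.

The table of all values shows that $\alpha\le1$. Storing every $\lceil\log K\rceil$-th vector and recomputing the others saves a factor $\log K$ on the table. We know of no method that saves a power of $K$.

**Definition 3 (Access exponent).** For a measure $\mu$, let $\alpha_\mu$ be the infimum of the $a\ge0$ for which there is a constant $c$ such that every string can be stored in $O(\mu\log^an\,\log^c(2\mu))$ words, with access in $O(\log^cn)$ time.

An accessible measure has $\alpha_\mu=0$. Our main result, proved at the end of Section 5, is the following.

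**Theorem 1.** *Every measure $\mu$ that satisfies (1) has $\alpha_\mu=\alpha$. In particular,*
$$\alpha_\gamma=\alpha_s=\alpha_b=\alpha_v=\alpha_\chi=\alpha_r=\alpha.$$
*This remains true if only binary strings are considered.*

## 4. Simulating Linear Computations with Few Runs

We call an indexed family of numbers *$(S,L)$-encodable* if there are a binary string $w$ and a table such that:

- $r(w)=O(S\log S)$ and $\log|w|=O(L)$;
- the table has $O(SL)$ bits;
- each number is computed from its index in $L^{O(1)}$ time, using the table and accesses to $w$.

We obtain the following result, whose proof closes the section.

**Theorem 2.** *For every fixed $\varepsilon>0$, the values of any $(W,K)$-computation are $(WK^\varepsilon\log W,\ K\log K\log W)$-encodable.*

The values will be stored in the *lengths* of certain substrings, which we measure by binary search.

### 4.1. From interval exchanges to strings

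A *$p$-exchange* is a permutation $F$ of a finite linearly ordered set $Y$, together with a partition of $Y$ into at most $p$ intervals, each of which $F$ maps increasingly onto an interval.

**Lemma 1.** *Let $F$ be a $p$-exchange, $p\ge2$, with between 1 and $p$ marked points. There are a binary string $w$, with $r(w)=O(p\log p)$ and $|w|=O(|Y|\log p)$, and a table of $O(p\log(p|Y|))$ bits, with the following property. Given a marked point $y$ and $t\ge0$, the interval containing $F^t(y)$ is found with $O(\log p)$ accesses and arithmetic operations.*

*Proof.* Discard the orbits without marked points, which leaves a $p$-exchange. Choose points $y_1,\dots,y_m$, one in each remaining orbit, and split intervals so that they become singletons. Add a new least point $y_0$ as a singleton, with $F(y_0)=y_0$. Define $F'(y_j)=F(y_{j+1})$, with indices modulo $m+1$, and let $F'=F$ elsewhere.

Then $F'$ is an $O(p)$-exchange with a single cycle. Starting from $F'(y_0)$, it traverses the $m$ orbits one after another and ends at $y_0$. Name its intervals with increasing letters, using $\$$ for $\{y_0\}$, and let $w'\$$ be the string read along this traversal.

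If $y<y'$, their images under $F'$ stay in the same order for as long as they share an interval. They are in different intervals at the latest when one of them reaches $y_0$. So the suffixes of $w'\$$ are sorted like their starting points. The BWT therefore lists the letter of $F'^{-1}(y)$ for increasing $y$. This letter is constant on the image of each interval, so $r(w')=O(p)$.

For each marked point, the table stores where its orbit starts in $w'$, the length of the orbit, and the offset of the point in it. It also maps each letter to its original interval. One modular addition and one access to $w'$ now answer a query.

To obtain $w$, write each letter of $w'$ as an $h$-bit number $a_1\cdots a_h$, with $h=O(\log p)$, and replace it by $110\,a_10\,a_20\cdots a_h0$. This code preserves the order, and $11$ occurs only at the starts of codewords.

Apart from the last $2h+3$ suffixes, which do not contain $11$, every suffix of $w\$$ consists of a proper suffix $u$ of a codeword, possibly empty, followed by the encoding of some $w'[i..]\$$ with $i\le|w'|$. The suffixes with a given $u$ are exactly those that start with $u11$. They are therefore lexicographically consecutive, and they are sorted like the strings $w'[i..]\$$. Thus, for each length $|u|$, each run of the BWT of $w'\$$ yields consecutive suffixes with the same preceding symbol. We conclude that $r(w)\le(2h+3)(r(w')+1)$. ∎

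### 4.2. Twist systems

Let $\pi_0,\pi_1$ be permutations of a finite set $Q$, without fixed points and with cycles of length at most $\Delta$. The *arc* $(q,c)$, of *colour* $c\in\{0,1\}$, goes from $q$ to $\pi_c(q)$. Let $C_c(q)$ be the cycle of colour $c$ through $q$. A *twist system* consists of these data and of $R$ rounds, each of which *fires* some cycles of a single colour.

Round $k$ defines a morphism $\tau_k$ on sequences of arcs. The image of $(q,c)$ is $(q,c)$ itself, followed by one lap of $C_{1-c}(\pi_c(q))$ from $\pi_c(q)$ if that cycle fires in round $k$. Let $\Phi_k=\tau_1\circ\cdots\circ\tau_k$, with $\Phi_0$ the identity. For each arc $e$,
$$\Phi_k(e)=\Phi_{k-1}(e)\quad\text{or}\quad\Phi_k(e)=\Phi_{k-1}(e)\,\Phi_{k-1}(\text{lap}).\tag{2}$$
In particular, every $\Phi_k(e)$ is a prefix of $\Phi_R(e)$. The next lemma produces these walks with a number of intervals that does not depend on $R$.

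**Lemma 2.** *Give each arc $e$ a length $\ell(e)\in[1..\ell^*]$. There is a $6|Q|$-exchange $F$ on at most $2|Q|(\Delta+1)^R\ell^*$ points, with intervals labelled by arcs, such that for each arc $e$ the labels along the orbit of some point $y_e$ are*
$$e_1^{\ell(e_1)}e_2^{\ell(e_2)}e_3^{\ell(e_3)}\cdots,$$
*where $e_1e_2e_3\cdots$ is an infinite walk that starts with $\Phi_R(e)$.*

*Proof.* We give each cycle a width $\omega_k$, for $k=R,\dots,0$. All widths $\omega_R$ are 1. If a cycle $C$ of colour $c$ fires in round $k$, let
$$\omega_{k-1}(C)=\omega_k(C)+\sum_{q\in C}\omega_k(C_{1-c}(q)),$$
and otherwise let $\omega_{k-1}(C)=\omega_k(C)$. All widths are at most $(\Delta+1)^R$. Define
$$\Omega_k=\{(q,j)\in Q\times\mathbb Z:\ -\omega_k(C_0(q))\le j<\omega_k(C_1(q))\},$$
so that $\Omega_k\subseteq\Omega_{k-1}$. The point $(q,j)$ has label $(q,0)$ if $j<0$, and $(q,1)$ otherwise. Let
$$f_k(q,j)=\begin{cases}(q',\,j+\omega_k(C_1(q'))),\ \text{with } q'=\pi_0(q),&\text{if } j<0,\\ (q',\,j-\omega_k(C_0(q'))),\ \text{with } q'=\pi_1(q),&\text{if } j\ge0.\end{cases}$$
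If $C_0(q')$ and $C_1(q')$ have widths $a_0$ and $a_1$, the points that reach $q'$ by colour 1 fill $[-a_0,a_1-a_0)$, and those that reach it by colour 0 fill $[a_1-a_0,a_1)$. So $f_k$ permutes $\Omega_k$.

We claim that, from any $y\in\Omega_k$ with label $e$, the map $f_{k-1}$ reads the labels $\tau_k(e)$ and arrives at $f_k(y)$. The definitions are invariant under swapping the colours and replacing $j$ by $-1-j$, so assume that round $k$ fires cycles of colour 0.

Then $f_{k-1}(y)=f_k(y)$ and $\tau_k(e)=e$, unless $y=(q,j)$ with $j\ge0$ and $q'=\pi_1(q)$ lies on a fired cycle $C$. In that case
$$f_{k-1}(y)=\Big(q',\ j-\omega_k(C)-\sum_{q''\in C}\omega_k(C_1(q''))\Big).$$
Moving around $C$ adds back the terms of the sum one by one, with $\omega_k(C_1(q'))$ last. Before the last addition, the second coordinate is at most $j-\omega_k(C)-\omega_k(C_1(q'))$. This is negative, because $C_1(q')=C_1(q)$ and $j<\omega_k(C_1(q))$. So the point does make a full lap, and it ends at $(q',j-\omega_k(C))=f_k(y)$. This proves the claim.

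By induction, the $f_0$-orbit of the unique point of $\Omega_R$ with label $e$ reads a walk that starts with $\Phi_R(e)$.

Finally, replace each $y\in\Omega_0$ with label $e$ by the points $(y,t)$, for $0\le t<\ell(e)$. Let $F(y,t)=(y,t+1)$ if $t<\ell(e)-1$, and $F(y,t)=(f_0(y),0)$ otherwise. Order the points by label, then by $t$, and then by $j$.

For each label, the points with $t<\ell(e)-1$ form one interval, mapped increasingly onto an interval. The remaining points form at most two such intervals, according to the label of their image. There are $2|Q|$ labels, so $F$ is a $6|Q|$-exchange. ∎

### 4.3. Simulating gates

Let $\lambda=1+\sqrt2$, so $\lambda^2=1+2\lambda$ and $\lambda^{-1}=\sqrt2-1$. We represent an element of $\mathbb Z[\sqrt2]$ by its two integer coefficients.

Let $G$ be a graph on $[1..N]$. A *signed involution on $G$* is a matrix $P$ with $P^2=I$ that maps each unit vector $\mathbf e_i$ to some $\pm\mathbf e_j$, where $j$ is equal or adjacent to $i$. Such a matrix is symmetric. Its *gate* is
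$$[P]=\sqrt2\,I+P.$$
The inverse of a gate is again a gate, since $[P][-P]=I$.

**Lemma 3.** *Let $G$ have degree at most $d$, and let $P_1,\dots,P_R$ be signed involutions on $G$, where $2\le d\le R$. Let $\xi_0\in\mathbb Z[\sqrt2]^N$ have entries of $O(R)$ bits, and let $\xi_k=[P_k]\xi_{k-1}$. Then the entries of $\xi_0,\dots,\xi_R$ are $(Nd^2,\ R\log d+\log N)$-encodable.*

*Proof.* We build a twist system, compute the weights of its walks, and then show how to measure those weights.

**The twist system.** Call the $2N$ vectors $\pm\mathbf e_i$ *atoms*. Let $E$ contain all ordered pairs of atoms whose indices are equal or adjacent. Add extra copies of the pairs $(\mathbf a,\mathbf a)$, regarded as distinct elements, until every atom occurs exactly $D=2d+2$ times in each of the two coordinates. Let
$$Q=\{(u,u',i)\in E\times E\times\{1,2\}:\ u_i=u'_i\}.$$
For each $u\in E$, the triples with first component $u$ form a cycle $H_u$ of $\pi_0$, and those with second component $u$ form a cycle $V_u$ of $\pi_1$. The cyclic orders are arbitrary. All cycles have length $2D$, and $|Q|=O(Nd^2)$.

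There are $2R$ rounds. Round $2k-1$ fires $V_{(\mathbf a,P_k\mathbf a)}$ for every atom $\mathbf a$, and round $2k$ fires $H_{(\mathbf a,P_k\mathbf a)}$ for every atom $\mathbf a$. The extra copies never fire.

**The weights.** Let $\theta$ be any weight function on arcs, extended additively to walks. Let $\theta_j(C)$ be the sum of $\theta(\Phi_j(e))$ over the arcs $e$ of a cycle $C$.

Consider round $j=2k-1$, and write $P=P_k$ and $u=(\mathbf a,\mathbf b)$. Exactly two vertices of $H_u$ lie on fired cycles, namely $(u,(\mathbf a,P\mathbf a),1)$ and $(u,(P\mathbf b,\mathbf b),2)$. Each of them is the end of one arc of $H_u$. By (2),
$$\theta_j(H_{(\mathbf a,\mathbf b)})=\theta_{j-1}(H_{(\mathbf a,\mathbf b)})+\theta_{j-1}(V_{(\mathbf a,P\mathbf a)})+\theta_{j-1}(V_{(P\mathbf b,\mathbf b)}),\tag{3}$$
and the totals of the cycles $V_u$ do not change. In even rounds the roles of $H$ and $V$ are exchanged.

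We use (3) twice. First take $\theta=1$. After each round, all cycles of one colour have the same total, which depends only on $D$ and the round. We store, for each cycle, $2R$ bits telling when it fires. By (2), these bits let us compute the number of arcs $|\Phi_j(e)|$ for any $j$ and $e$.

Now write $\xi_0=\mathbf h+\lambda\mathbf v$ with $\mathbf h,\mathbf v\in\mathbb Z^N$. From here on, let $\theta$ be nonzero on at most one arc of each cycle, with
$$\theta_0(H_{(\mathbf a,\mathbf b)})=\langle\mathbf a+\mathbf b,\mathbf h\rangle,\qquad\theta_0(V_{(\mathbf a,\mathbf b)})=\langle\mathbf a+\mathbf b,\mathbf v\rangle.$$
By (3) and the symmetry of $P$, the totals keep this form. With $T=I+P$, round $2k-1$ replaces $\mathbf h$ by $\mathbf h'=\mathbf h+T\mathbf v$, and round $2k$ replaces $\mathbf v$ by $\mathbf v'=\mathbf v+T\mathbf h'$. Since $T^2=2T$ and $1+\lambda=\sqrt2\lambda$,
$$\mathbf h'+\lambda\mathbf v'=\mathbf h+\lambda\mathbf v+T\big(\lambda\mathbf h+(1+2\lambda)\mathbf v\big)=(I+\lambda T)(\mathbf h+\lambda\mathbf v)=\lambda[P](\mathbf h+\lambda\mathbf v).$$
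Taking $u=(\mathbf e_i,\mathbf e_i)$, we obtain
$$\theta_{2k}(H_u)+\lambda\,\theta_{2k}(V_u)=2\lambda^k\,\xi_k[i].$$
So $\xi_k[i]$ is computed from $4D$ numbers of the form $\theta(\Phi_j(e))$.

**Measuring a weight.** By (3), the largest absolute total at most triples in each round. By (2), there is then a positive integer $M=2^{O(R)}$ with $|\theta(\Phi_j(e))|\le M$ for all $j$ and $e$. Apply Lemma 2 with $\ell(e)=4M+\theta(e)\ge3M$, and then Lemma 1 with the points $y_e$ marked.

Given $j$ and $e$, compute $m=|\Phi_j(e)|$. Along the orbit of $y_e$, the block of the $(m+1)$-th arc starts at time
$$t^*=4Mm+\theta(\Phi_j(e)).$$
Every block has length at least $3M$. Therefore the times in $[4Mm-M-1\,..\,4Mm+M]$ lie in block $m$ if they precede $t^*$, and in block $m+1$ otherwise. The first of these times precedes $t^*$ and the last does not. The two blocks have different labels, because consecutive arcs start at different vertices. A binary search thus finds $t^*$, and with it $\theta(\Phi_j(e))$.

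The exchange has $O(Nd^2)$ intervals and $2^{O(L)}$ points, where $L=R\log d+\log N$. The table of Lemma 1, the labels, the cycles and the firing bits take $O(Nd^2L)$ bits. A query takes $L^{O(1)}$ time because $d\le R$. ∎

### 4.4. From gates to additions

A gate that involves two coordinates changes both. We now combine gates so that one register is changed and the other is left exactly as it was.

Let $\kappa=32\sqrt2$. In a *register program* on a bipartite graph, each vertex $i$ holds a number $x_i\in\mathbb Z[\sqrt2]$. A step chooses a matching, possibly empty. On each of its edges it executes an instruction $x_j\leftarrow x_j\pm\kappa x_i$, with either direction and either sign.

**Lemma 4.** *Consider a register program of $R$ steps on a bipartite graph with $N$ vertices and degree at most $d$, where $2\le d\le R$. If the initial numbers have $O(R)$ bits, the contents of all registers after all steps are $(Nd^2,\ R\log d+\log N)$-encodable.*

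*Proof.* Let
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\mathbf u_0=\begin{pmatrix}\lambda\\1\end{pmatrix},\quad\mathbf u_1=\begin{pmatrix}-1\\\lambda\end{pmatrix}.$$
For $c\in\{0,1\}$, define $J_c$ by $J_c\mathbf u_{1-c}=\mathbf u_c$ and $J_c\mathbf u_c=0$, so that $J_c^2=0$. Multiplying out gives
$$[Z][X][-Z][-X]=-I+2\sqrt2\begin{pmatrix}-1&\lambda\\-\lambda^{-1}&1\end{pmatrix}=-(I-8J_0),$$
$$[-Z][-X][Z][X]=-I+2\sqrt2\begin{pmatrix}1&\lambda^{-1}\\-\lambda&-1\end{pmatrix}=-(I+8J_1).$$
(These are the classical parabolic commutators of a once-punctured torus group.) Taking inverses as well, each of the four matrices $-(I\pm8J_c)$ is a product of four gates.

Call the sides of the graph 0 and 1. We represent a register $i$ of side $c$ by the two coordinates of $x_i\mathbf u_c$. Let $G$ join the two coordinates of each register, and the corresponding coordinates of adjacent registers. It has $2N$ vertices and degree at most $d+1$.

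Consider an instruction with source $i$ and target $j$, where $j$ is on side $c$. The four coordinates involved hold $(x_i\mathbf u_{1-c},\,x_j\mathbf u_c)$. On them, $B=[X\otimes I]=[X]\otimes I$ is one gate, and
$$U=-\operatorname{diag}(I+8J_c,\ I-8J_c)=-(I+8Z\otimes J_c)$$
is a product of four gates. From $J_c^2=0$, $Z[\mp X]=[\pm X]Z$ and $[\pm X]^2=3I\pm2\sqrt2X$, we get
$$(BUB^{-1})(B^{-1}U^{-1}B)=I+8\big([X]^2-[-X]^2\big)Z\otimes J_c=I+\kappa\begin{pmatrix}0&-J_c\\J_c&0\end{pmatrix}.$$
This product of twelve gates maps $(x_i\mathbf u_{1-c},\,x_j\mathbf u_c)$ to $(x_i\mathbf u_{1-c},\,(x_j+\kappa x_i)\mathbf u_c)$. Its inverse performs the subtraction.

On unmatched registers we apply $([I][-I])^6=I$. A direct sum of gates is a gate, so each step becomes twelve gates on $G$, and Lemma 3 applies. We can read off $x_i$ because one coordinate of $\mathbf u_c$ is $\pm1$. ∎

If $d$ is constant and we omit the binary encoding in Lemma 1, the construction gives $r=\Theta(N)$ and $\log n=O(R+\log N)$. Thus strings of length polynomial in $r$ already simulate programs of $\log N$ steps.

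### 4.5. General computations

It remains to run an arbitrary computation reversibly on a fixed graph.

*Proof (of Theorem 2).* Assume that $W$ is a power of two, by padding.

**The router.** We build a layered graph that depends only on $W$. It has $W$ inputs, $W$ outputs, at most $2W$ vertices per layer, bounded degree, and an even number $h=O(\log W)$ of layers of edges. For every matrix $A$ allowed by Definition 1, we can give its edges weights in $\{0,\pm1\}$ so that it computes $x\mapsto Ax$.

Recall that a Beneš network on $2W$ wires has $O(\log W)$ layers and bounded degree, and realizes every permutation by vertex-disjoint paths [17]. Write each entry of $Ax$ as a sum of two terms, each equal to 0 or to some $\pm x[i]$. The router has four parts.

1. A Beneš network sends each $x[i]$ that is used $m_i\ge1$ times to the start of its own block of $m_i$ consecutive wires.
2. Then $\log(2W)$ layers copy it across its block. The $j$-th of them has the edges $a\to a$ and $a\to a+2^{j-1}$.
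3. A second Beneš network sends the copies to the positions of their terms.
4. One layer adds the two terms of each entry with their signs. An identity layer is appended if needed to make $h$ even.

**The schedule.** Fix an integer $t\ge\max(1,3/\varepsilon)$, let $\beta=\lceil K^{1/t}\rceil$, and extend the computation to $\beta^t$ steps with identity matrices. We use Bennett's pebble game [18] on $[0..\beta^t]$. Node 0 always holds a pebble, and a move toggles the pebble on node $k$ while node $k-1$ holds one.

To toggle the node at distance $\beta^j$ from a pebbled node, first toggle recursively the nodes at distances $\beta^{j-1},2\beta^{j-1},\dots,\beta^j$. Then toggle the first $\beta-1$ of them again, in reverse order. For $j=t$, this pebbles every node at some moment, makes $(2\beta-1)^t=O(K)$ moves, and uses $O(\beta)$ pebbles at a time.

**The program.** The graph consists of the router and $O(\beta)$ *banks* of $W$ registers. Register $i$ of every bank is joined to input $i$ and output $i$ of the router. The graph is bipartite because $h$ is even. It has $N=O(W(\beta+\log W))$ vertices and degree $d=O(\beta)$.

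A pebble on node $k$ is a bank holding $\kappa^{(h+2)k}x_k$. Between moves, all other registers are zero. To toggle node $k$, we proceed as follows.

1. Add the bank of node $k-1$ to the inputs.
2. Evaluate the router for $A_k$, layer by layer. Each layer splits into $O(1)$ matchings.
3. Add the outputs to an empty bank, or subtract them from the bank of node $k$.
4. Undo items 2 and 1, in reverse order.

Each of the $h+2$ transfers multiplies by $\kappa$, so the invariant is maintained. After padding with empty steps, the program has $R=\Theta(K\log W)$ steps and $R\ge d$. For each $k$, we add to the table a step and a bank at which node $k$ is pebbled.

We have $Nd^2=O(W\beta^3\log W)=O(WK^\varepsilon\log W)$ and $R\log d+\log N=O(K\log K\log W)$. The result follows from Lemma 4. ∎

## 5. Accessing Strings through Linear Computations

We now prove the converse. We build a grammar whose rules are cheap to store, and obtain the lengths of its nonterminals from a linear computation.

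**Theorem 3.** *For every string $w[1..n]$ there are a table of $O(\gamma\log^3(2\gamma))$ words and a $(W,K)$-computation, with $W=O(\gamma\log(2\gamma))$ and $K=O(\log(2\gamma)\log n)$, such that an access to $w$ takes $O(K)$ value queries and $\log^{O(1)}n$ additional time.*

### 5.1. A sequence of parses

A *parse* cuts $w$ into *phrases*, which we regard as strings. Position $i$ is a *boundary* if a phrase ends at $i$ or starts at $i+1$. Pad $w$ on both sides with infinitely many blanks. A parse is *$\rho$-local* if whether $i$ is a boundary depends only on $w[i-\rho+1..i+\rho]$. We start from the parse into single symbols, which is 1-local.

We proceed in rounds $k=0,\dots,\lceil\log n\rceil$. In round $k$, a phrase is *short* if its length is at most $2^k$. A *merge* is given by a relation on strings. It simultaneously deletes every boundary whose left and right phrases are short and related. This turns a $\rho$-local parse into a $(\rho+2^k)$-local one.

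Each round has five passes. For a parameter $h$ fixed below, a pass does the following.

1. Merge with the equality relation, which turns runs of equal short phrases into powers.
2. Give distinct $h$-bit names to the distinct current phrases.
3. For each $j\in[1..h]$ and $c\in\{0,1\}$ in turn, merge with this relation: both phrases have names, and bit $j$ of the name is $c$ for the left phrase and $1-c$ for the right one.

Each merge of item 3 joins disjoint pairs of phrases.

**Lemma 5.** *For a suitable $h=O(\log(2\gamma))$, the names always exist, and:*

1. *after round $k$, no two adjacent phrases both have length at most $2^k$;*
2. *every parse in the sequence has $O(\gamma h)$ distinct phrases.*

*Proof.* We use induction on $k$, noting that claim 1 holds for the initial parse with $k=-1$. Throughout round $k$, one of any two adjacent phrases is therefore longer than $2^{k-1}$.

Every parse reached in round $k$ is $\rho$-local for $\rho=1+5(2h+1)2^{k+1}$. Take a phrase and extend it by $\rho$ symbols on each side. If the extension lies inside $w$, it has an occurrence containing a position of a fixed smallest attractor. By locality, the middle part of that occurrence is again a phrase.

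So every distinct phrase occurs as a phrase within distance $\rho$ of an attractor position or of an end of $w$. Each of these $\gamma+2$ neighbourhoods meets $O(\rho/2^k)=O(h)$ phrases. Hence there are at most $C\gamma h$ distinct phrases, for an absolute constant $C$. Choosing $h=O(\log(2\gamma))$ with $2^h\ge C\gamma h$ provides the names and proves claim 2.

For claim 1, suppose that two short phrases are adjacent after round $k$. Their common boundary had short phrases on both sides during the whole round. In each pass, one of those two phrases must have grown. Otherwise the boundary would have been deleted by item 1 if they were equal, and by item 3 if they were not.

The two final phrases thus contain at least seven phrases from the start of the round. One of them contains at least four, of which two are longer than $2^{k-1}$. It is then not short, a contradiction. ∎

By claim 1, the last parse has the single phrase $w$.

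### 5.2. Computing the lengths

*Proof (of Theorem 3).* For each of the $O(h\log n)$ parses, list its distinct phrases. Every entry, except in the first list, gets a rule that refers to the previous list. If the phrase is already in that list, the rule says so. Otherwise the rule gives it as a concatenation $UV$ or a power $U^m$ formed by the merge.

We store neither lengths nor exponents, so a rule takes $O(h)$ bits. All rules take $O(\gamma h^3\log n)$ bits. The first list consists of at most $\gamma$ symbols.

An access descends from the last list to the first, maintaining a zero-based offset. At a rule $UV$, it compares the offset with $|U|$, and subtracts $|U|$ if it continues in $V$. At a rule $U^m$, it reduces the offset modulo $|U|$. So it only needs the length of a phrase at a moment when the phrase takes part in a merge.

We compute those lengths with two wires per list entry and $O(1)$ steps per list. All initial lengths are 1. A phrase already in the previous list inherits both its wires, and a concatenation needs one addition.

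Consider a power $U^m$, with $m\ge2$, formed in round $k$. Two copies of $U$ were adjacent, so $|U|>2^{k-1}$ and $|U^m|>2^{k+\lfloor\log m\rfloor-1}$. The new phrase is thus not short in rounds $k,\dots,k+\lfloor\log m\rfloor-1$. It stays in the lists and takes part in no merge during those rounds.

Its two wires hold $|U|$ and a partial product, initially $|U|$. At the end of each of those rounds we double the partial product, and add $|U|$ if the next bit of $m$ is 1. The product reaches $m|U|$ before it is needed.

The resulting computation has width $O(\gamma h)$ and depth $O(h\log n)$. ∎

*Proof (of Theorem 1).* Let $a>\alpha$. Storing the computation of Theorem 3 takes $\gamma\log^{1+a}n\,\log^{O(1)}(2\gamma)$ bits, and gives access in $\log^{O(1)}n$ time. Since $\gamma=O(\mu)$, we obtain $\alpha_\mu\le\alpha$.

Now let $a>\alpha_\mu$, where only binary strings are considered, and let $\varepsilon>0$. For any $(W,K)$-computation, Theorem 2 gives a binary string with
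$$\mu=O(r)=O(WK^\varepsilon\log W\log(WK)),\qquad\log n=O(K\log K\log W).\tag{4}$$
Its access structure and the accompanying table take $WK^{1+a+2\varepsilon}\log^{O(1)}W$ bits. They answer value queries in $(K\log W)^{O(1)}$ time. Hence $\alpha\le a+2\varepsilon$, and so $\alpha\le\alpha_\mu$. ∎

## 6. Consequences

### 6.1. Accessibility of $\chi$ and $r$

We first spell out what a positive answer would entail.

**Corollary 1.** *Suppose that $\chi$ or $r$ is accessible, even only on binary strings. Then, for every fixed $\varepsilon>0$:*

1. *every $(W,K)$-computation can be stored in $O(WK^{1+\varepsilon}\log^3W)$ bits, with value queries in $(K\log W)^{O(1)}$ time;*
2. *every string can be stored in $O(\gamma\log^\varepsilon n\,\log^6(2\gamma))$ words, with access in $\log^{O(1)}n$ time.*

*Proof.* We may assume $\varepsilon\le1$. Using (4) with $\varepsilon/2$ gives $r\log n=O(WK^{1+\varepsilon}\log^3W)$, which proves claim 1. Claim 2 follows by applying claim 1 to the computation of Theorem 3. ∎

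In the other direction, Theorem 1 immediately gives a conditional lower bound.

**Corollary 2.** *If $\alpha>0$, none of $\gamma$, $s$, $b$, $v$, $\chi$ and $r$ is accessible. If $\alpha=1$, then for no $\varepsilon>0$ can all binary strings be accessed in polylogarithmic time within $O(r\log^{1-\varepsilon}n)$ words.*

If $\alpha=1$, the known logarithmic overhead therefore has the optimal exponent for all six measures. By Theorem 1, the assumption $\alpha=1$ is also necessary for $\alpha_r=1$ or $\alpha_\chi=1$.

### 6.2. Polynomial evaluation and walk counting

A structure with $O(r\log^{1-\varepsilon}n)$ words and polylogarithmic access would give $\alpha<1$. We show what this implies for two classical problems. The first is to evaluate a polynomial at $m$ times as many points as it has coefficients.

**Corollary 3.** *Fix $a>\alpha_r$. Let $m\le N$ be powers of two, let $p$ be a prime, and let $\zeta\in\mathbb F_p$ have order $mN$. Every $f\in\mathbb F_p[x]$ of degree less than $N$ can be stored in $Nm^a\log^{O(1)}p$ bits so that, given $j$, the value $f(\zeta^j)$ is returned in $(m\log p)^{O(1)}$ time.*

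*Proof.* Write $f(x)=\sum_{i<m}x^if_i(x^m)$, where $\deg f_i<N/m$. It suffices to obtain all the $f_i(\zeta^{jm})$. The group generated by $\zeta^m$ is a union of $m$ cosets of its subgroup of order $N/m$. Evaluating $f_i$ on one coset takes a scaling of the coefficients and a fast Fourier transform.

Lift all coefficients and constants to $[0..p-1]$, multiply by doubling and adding, and never reduce modulo $p$. One coset then takes $O(\log^2p)$ steps of width $O(N/m)$. All values are nonnegative and have at most $\ell=O(\log^2p)$ bits. We keep a copy of the input and process the $m$ cosets in turn.

Run this computation on the coefficients of $\sum_i2^{\ell i}f_i$. By linearity, each output holds the $m$ results in separate $\ell$-bit fields, so one value query suffices. We have $W=O(N/m)$ and $K=O(m\log^2p)$, and Theorem 1 applies. ∎

Suppose that $\alpha_r<1$, $p=N^{O(1)}$, and $m$ is a large enough power of $\log N$. Corollary 3 then beats the table of all $mN$ answers by any desired polylogarithmic factor, with polylogarithmic query time. We know of no such structure. That of Kedlaya and Umans [21] uses $N^{1+\Omega(1)}$ space for polylogarithmic time, which here exceeds the table. The strings that arise in this case have length only $2^{\log^{O(1)}N}$.

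**Corollary 4.** *If $\alpha_r<1$, then for every $\tau>0$ there is $\eta>0$ with the following property. Every simple digraph with $N$ vertices and $O(N)$ edges can be stored in $O(N^{2-\eta})$ bits so that the number of walks of a given length at most $N^\eta$, between two given vertices, is returned in $O(N^\tau)$ time.*

*Proof.* Fix $a\in(\alpha,1)$, let $D=\lceil N^\eta\rceil$, and let $m\le\sqrt N$. Multiplying a vector by the adjacency matrix takes $O(\log N)$ steps of width $O(N)$. The counts have at most $\ell=O(D\log N)$ bits.

We handle $m$ sources at once by placing $2^{\ell i}$ on the $i$-th source and multiplying $D$ times. Keeping these $m$ constants on separate wires, we process $m$ such groups in turn. Thus one computation with $W=O(N)$ and $K=O(mD\log N)$ serves $m^2$ sources.

All the sources then take at most $N^2D^2m^{a-1}\log^{O(1)}N$ bits, with query time $(mD\log N)^{O(1)}$. Choose $m=\lceil N^\beta\rceil$ for a small enough $\beta>0$, and $\eta=(1-a)\beta/4$. ∎

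Counting paths has served before as a barrier, for rank queries on grammars [22]. We regard Corollary 4 as weaker evidence than Corollary 3, because recent algorithms show that batched matrix problems can be easier than was conjectured [23]. Theorem 1 does not depend on either problem being hard.

## 7. Conclusions and Open Questions

We have shown that strings with few BWT runs can carry out arbitrary linear computations, and that such computations in turn suffice to access any string with a small attractor. The access exponents of $\gamma$, $s$, $b$, $v$, $\chi$ and $r$ are therefore one number $\alpha$, which is defined without reference to strings.

The main open question is the value of $\alpha$. We conjecture that $\alpha=1$, and hence that neither $\chi$ nor $r$ is accessible. The conjecture also bears on the question in [10] of whether grammars of size $g$ admit polylogarithmic access within $O(g\log g)$ bits. Expanding the powers of Section 5 by doubling gives a grammar of size $O(\gamma\log^2(2\gamma)\log n)$, so a positive answer would imply $\alpha=0$.

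Our equivalence loses factors polylogarithmic in the measure. It is therefore informative only when $\log n$ exceeds a fixed power of $\log\mu$. This suffices for Corollary 2, since accessibility is a requirement on all strings. An equivalence up to constant factors, which would cover $n=\mu^{O(1)}$, remains open.

Finally, the size $z$ of the Lempel-Ziv parse satisfies $\gamma=O(z)$, so $\alpha_z\le\alpha$. Our simulation relies on walks that return many times to the same arcs, whereas Lempel-Ziv copies always point to the left. We do not know whether $\alpha_z=\alpha$.
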